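\documentclass{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=450pt]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\textnormal{loc}}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title[Second order regularity beyond the Cordes range]{Second order regularity for the Orlicz--Laplace equation beyond the Cordes range}
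\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve the Orlicz--Laplace equation $\dv(\frac{\vp'(|\nabla u|)}{|\nabla u|}\nabla u)=0$ in dimension $n\ge3$. Karppinen and Sarsa proved that $\frac{\psi'(|\nabla u|)}{|\nabla u|}\nabla u\in W^{1,2}_{\loc}$ if the ratio of the growth rates of $\vp'$ and $\psi'$ stays below $\frac{2(n-1)}{n-2}$. We show that this bound can be raised for every $\vp$, and that arbitrarily large ratios become admissible as $\vp$ approaches quadratic growth. For $p$-harmonic functions we obtain $|\nabla u|^\beta\nabla u\in W^{1,2}_\loc$ for $\beta>-1+C_n|p-2|$ and $u\in W^{3,l}_\loc$ for $1\le l<2-C_n|p-2|$. Both ranges are asymptotically optimal as $p\downarrow2$. The main tool is a monotonicity formula for an integral of the Gaussian frequency, which does not require unique continuation.
\end{abstract}
\maketitle

%--------------------------------------------------------------------
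\section{Introduction}
%--------------------------------------------------------------------
We study weak solutions of the homogeneous Orlicz--Laplace equation
\begin{equation}\label{eq:OL}
 -\dv\Big(\frac{\vp'(|\nabla u|)}{|\nabla u|}\nabla u\Big)=0\quad\text{in }\Om,
\end{equation}
where $\Om\subset\Rn$, $n\geq3$, is a bounded domain and $\vp$ is a $C^2$-regular Orlicz function with $(p,q)$ growth; definitions are in Section \ref{sec:prel}. Given a second such function $\psi$, with $(\tilde p,\tilde q)$ growth, we ask whether
$$V_\psi(\nabla u):=\frac{\psi'(|\nabla u|)}{|\nabla u|}\nabla u$$
belongs to $W^{1,2}_\loc$. The answer is expressed through the growth rates and the closeness function,
$$\nu(t):=\frac{\vp''(t)t}{\vp'(t)},\qquad \mu(t):=\frac{\psi''(t)t}{\psi'(t)},\qquad \theta(t):=\frac{\nu(t)}{\mu(t)}.$$

We first recall what is known. Manfredi and Weitsman \cite{MW} used the Cordes condition to show that $p$-harmonic functions lie in $W^{2,2}_\loc$ for $p<3+\frac2{n-2}$. Dong, Peng, Zhang and Zhou \cite{DPZZ} and Sarsa \cite{Sarsa} obtained $|\nabla u|^\beta\nabla u\in W^{1,2}_\loc$ for
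\begin{equation}\label{eq:old-range}
 \beta>-1+\frac{(n-2)(p-1)}{2(n-1)}.
\end{equation}
Karppinen and Sarsa \cite[Theorem 1.1]{KS} extended this to \eqref{eq:OL} under the condition
\begin{equation}\label{eq:old-closeness}
 \sup_{t>0}\theta(t)<\frac{2(n-1)}{n-2}.
\end{equation}
They left open whether \eqref{eq:old-range} is optimal, and noted that Cordes' matrix inequalities cannot give more. In the plane, \eqref{eq:old-range} is the optimal range $\beta>-1$. For $n\geq3$ it falls short of this range even at $p=2$, where it corresponds to the Stein--Weiss exponent $\frac{n-2}{n-1}$ for the subharmonicity of powers of $|\nabla u|$ \cite{SW}.

The closest earlier results are due to Kim. For the $p$-Laplacian with $p>2$, he lowered the threshold \eqref{eq:old-range} by an explicit positive amount, using an absorption argument that works in a short interval below it \cite{Kim1}. For $n=3$ and $p>2$ he reached some $\beta<-\frac12$ in \cite{Kim2}, building on a Gauss--Bonnet argument from an unrefereed manuscript of Jin. To our knowledge, no earlier result for $n\geq3$ has a threshold that tends to $-1$ as $p\to2$.

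Our main result provides such a threshold, with a linear rate. It also enlarges the range \eqref{eq:old-closeness} for every $\vp$. We write $(v)_{B}$ for the mean value of $v$ over a ball $B$.

\begin{theorem}[Main result]\label{thm:main}
Let $n\ge3$. There are constants $c_n>0$ and $\varepsilon=\varepsilon(n,p,q)>0$ with the following property. Let $\vp$ and $\psi$ be $C^2$-regular Orlicz functions with $(p,q)$ and $(\tilde p,\tilde q)$ growth, and suppose that either
\begin{equation}\label{eq:A}
 \sup_{t>0}|\nu(t)-1|\leq c_n(\tilde p-1) \tag{A}
\end{equation}
or
\begin{equation}\label{eq:B}
 \sup_{t>0}\theta(t)\leq\frac{2(n-1)}{n-2}+\varepsilon. \tag{B}
\end{equation}
Then every weak solution $u$ of \eqref{eq:OL} satisfies $V_\psi(\nabla u)\in W^{1,2}_\loc(\Om;\Rn)$, and
\begin{equation}\label{eq:main}
 \int_{B_r}|D(V_\psi(\nabla u))|^2dx\leq\frac C{r^2}\int_{B_{2r}}|V_\psi(\nabla u)-(V_\psi(\nabla u))_{B_{2r}}|^2dx
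\end{equation}
whenever $B_r\subset B_{2r}\Subset\Om$ are concentric, with $C=C(n,p,q,\tilde p,\tilde q)$.
\end{theorem}

Case \eqref{eq:A} is our principal contribution. If $|\nu-1|\le\delta$, it allows $\theta$ to be of order $1/\delta$. Case \eqref{eq:B} extends the gain of \cite{Kim1} from powers with $p>2$ to all $\vp$, although our $\varepsilon$ is not explicit. As in \cite{KS}, the estimate improves itself.

\begin{corollary}[Higher integrability]\label{cor:higher}
In the situation of Theorem \ref{thm:main} there are $l>2$ and $C$, depending only on $n,p,q,\tilde p,\tilde q$, such that
$$\Big(\fint_{B_r}|D(V_\psi(\nabla u))|^{l}dx\Big)^{1/l}\le C\Big(\fint_{B_{2r}}|D(V_\psi(\nabla u))|^2dx\Big)^{1/2}.$$
\end{corollary}

For the $p$-Laplacian the method also reaches third derivatives.

\begin{corollary}[$p$-harmonic functions]\label{cor:p}
There is a constant $C_n$ such that every $p$-harmonic function $u$ in $\Om$ satisfies
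\begin{enumerate}
\item[(i)] $|\nabla u|^\beta\nabla u\in W^{1,2}_\loc$ for $\beta>-1+C_n|p-2|$.
\end{enumerate}
If $C_n|p-2|<1$, then also
\begin{enumerate}
\item[(ii)] $u\in W^{3,l}_\loc$ for $1\le l<2-C_n|p-2|$;
\item[(iii)] $|\nabla u|^\beta\nabla u\in W^{2,2}_\loc$ for $\beta>C_n|p-2|$.
\end{enumerate}
\end{corollary}

The limit $-1$ in (i) is optimal. For $p>2$ the ranges in (ii) and (iii) are optimal up to the value of $C_n$; see Section \ref{ssec:optimality}. Weighted third order estimates near $p=2$, for equations with a source, were proved in \cite{BSV}, and third derivatives for $n=3$ are treated in \cite{Kim2}. For the H\"older exponent of $\nabla u$ near $p=2$, see \cite{LL,Oh}.

Case \eqref{eq:A} comes from a statement that uses no divergence structure.

\begin{theorem}[Main result for a differential inequality]\label{thm:ineq}
There is $c_n>0$ such that, if $0<s\le2$ and $u\in W^{2,2}_\loc(\Om)$ satisfies
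\begin{equation}\label{eq:ineq}
 |\Delta u|\leq\delta|D^2u|\quad\text{almost everywhere}
\end{equation}
with $\delta\leq c_ns$, then $u\in C^1(\Om)$ and, for concentric balls $B_r\subset B_{2r}\Subset\Om$,
$$\int_{B_r\cap\{\nabla u\ne0\}}|\nabla u|^{s-2}|D^2u|^2dx\leq C(n,s)\,r^{n-2}\sup_{B_{2r}}|\nabla u|^s .$$
\end{theorem}

We now describe the proofs. For small $s$, Theorem \ref{thm:ineq} expresses that the critical set behaves like a set of codimension two. For harmonic functions, finiteness of the integral can be deduced from the volume estimates of Cheeger, Naber and Valtorta \cite{CNV} and Naber and Valtorta \cite{NV}. Those estimates rest on an upper bound for the frequency. No such bound is available here, and solutions of \eqref{eq:ineq} can vanish on a half-space however small $\delta$ is.

We work with a Gaussian frequency $N(x,r)$, in the spirit of Poon \cite{Poon}, and the Gaussian average $\Phi(x,r)$ of $|\nabla u|^2$. We show that, for suitable $k$ and $N_*$ of order $1/\tau$, the quantity
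$$r^{-2}\int\Phi(x,r)^\tau\big(\min\{N(x,r),N_*\}-1\big)^k\,dx$$
is nondecreasing in $r$, up to localization errors. Where $N>N_*$, the growth of $\Phi^\tau$ compensates for the factor $r^{-2}$. Where $u$ is far from homogeneous, the growth of $N$ does. At the remaining points the compensation comes from the divergence of a vector field that locates the approximate center of homogeneity. This vector field is an infinitesimal substitute for the cone splitting and covering arguments of \cite{CNV,NV}. The role of integer frequencies is familiar from \cite{NV}, and the control of spatial derivatives of a frequency by its radial variation from \cite{DMSV}.

For \eqref{eq:B} we follow the strategy of \cite{Kim1}: the terms that remain positive at the endpoint of the Cordes range cannot be small near a critical point, and a covering argument turns this into a gain. Our implementation never differentiates $\nu$.

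Section \ref{sec:prel} collects known estimates, and Section \ref{sec:discussion} discusses examples and optimality. The monotonicity formula is proved in Section \ref{sec:mono} and the estimate behind \eqref{eq:B} in Section \ref{sec:endpoint}. Section \ref{sec:proofs} completes the proofs.

%--------------------------------------------------------------------
\section{Preliminaries}\label{sec:prel}
%--------------------------------------------------------------------
\subsection{Orlicz functions and known regularity of solutions}
A \emph{$C^2$-regular Orlicz function with $(p,q)$ growth} is a convex function $\vp\in C^1([0,\infty))\cap C^2((0,\infty))$ with $\vp(0)=0$ such that $\vp'>0$ and $0<p-1\le\nu\le q-1<\infty$ on $(0,\infty)$. We set $V_\vp(0)=0$. A weak solution of \eqref{eq:OL} is a function $u$ in the Orlicz--Sobolev space $W^{1,\vp}(\Om)$ with $\dv V_\vp(\nabla u)=0$ in the sense of distributions. Matrices carry the Hilbert--Schmidt norm, and $\osc_BV$ is the diameter of $V(B)$.

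We use two results from the literature.

\begin{theorem}[{\cite[Theorem 1.1]{KS}}]\label{thm:KS}
If \eqref{eq:old-closeness} holds and $u$ solves \eqref{eq:OL}, then $V_\psi(\nabla u)\in W^{1,2}_\loc$, and \eqref{eq:main} holds with $C=C(n,p,q,\tilde p,\tilde q,\sup\theta)$.
\end{theorem}

\begin{theorem}[\cite{Lieberman}]\label{thm:L}
Weak solutions of \eqref{eq:OL} belong to $C^1(\Om)$. There are $C$ and $\alpha>0$, depending only on $n,p,q$, such that $\osc_{B_\rho}\nabla u\le C(\rho/r)^\alpha\sup_{B_r}|\nabla u|$ for concentric balls $B_\rho\subset B_r\Subset\Om$.
\end{theorem}

For $y\neq0$ the symmetric matrix $DV_\psi(y)$ has the eigenvalues $\psi'(|y|)/|y|$ and $\mu(|y|)\psi'(|y|)/|y|$. Hence
$$|V_\psi(y)-V_\psi(y')|\le C\psi'(M)\big(|y-y'|/M\big)^{\min\{1,\tilde p-1\}}\quad\text{for }|y|,|y'|\le M .$$
Thus $V=V_\psi(\nabla u)$ satisfies
\begin{equation}\label{eq:H}
 \osc_{B_\rho}V\le C_0(\rho/r)^{\alpha_0}\sup_{B_r}|V|\quad\text{for concentric }B_\rho\subset B_r\Subset\Om,
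\end{equation}
with $C_0$ and $\alpha_0>0$ depending only on $n,p,q,\tilde p,\tilde q$. This implies, for $B_{2r}\Subset\Om$,
\begin{equation}\label{eq:sup}
 \sup_{B_{7r/4}}|V|^2\le C\fint_{B_{2r}}|V|^2dx .
\end{equation}
Indeed, let $x\in B_{2r}$ maximize $d(x)^n|V(x)|^2$, where $d=\dist(\cdot,\partial B_{2r})$. Then $|V|\le2^{n/2}|V(x)|$ on $B_{d(x)/2}(x)$. By \eqref{eq:H}, $|V|\ge|V(x)|/2$ on $B_{cd(x)}(x)$, and so $d(x)^n|V(x)|^2\le C\int_{B_{2r}}|V|^2dx$.

Theorem \ref{thm:KS} always applies with $\psi=\vp$. By the chain rule, $\nabla u$ and every $V_\psi(\nabla u)$ therefore belong to $W^{1,2}_\loc$ of the open set $\{\nabla u\ne0\}$. Almost everywhere in this set, with $e=\nabla u/|\nabla u|$,
\begin{equation}\label{eq:chain}
 |D(V_\psi(\nabla u))|\simeq\frac{\psi'(|\nabla u|)}{|\nabla u|}|D^2u|
 \qquad\text{and}\qquad
 \Delta u+(\nu(|\nabla u|)-1)\,e\cdot D^2u\,e=0 .
\end{equation}
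If $|\nu-1|\le\delta\le1$, then Theorem \ref{thm:KS} with $\psi(t)=t^2/2$ gives $u\in W^{2,2}_\loc(\Om)$. Since $D^2u=0$ almost everywhere on $\{\nabla u=0\}$, the solution then satisfies \eqref{eq:ineq}.

\subsection{Linear estimate}
The following consequence of the Calder\'on--Zygmund inequality is standard.

\begin{lemma}\label{lem:CZ}
There is $\delta_0=\delta_0(n)>0$ with the following property. If $2n\le l<\infty$ and $u\in W^{2,2}(B_2)$ satisfies \eqref{eq:ineq} with $\delta\le\delta_0/l$, then for every $Z\in\Rn$
$$\|D^2u\|_{L^l(B_1)}+\|\nabla u-Z\|_{C^{0,1-n/l}(B_1)}\le C(n,l)\|\nabla u-Z\|_{L^2(B_2)}.$$
\end{lemma}

\begin{proof}
Subtracting an affine function, we may assume that $Z=0$ and $(u)_{B_2}=0$. Write $\Delta u=A:D^2u$ with $A$ measurable, $|A|\le\delta$, and $A=0$ outside $B_2$. For a cutoff function $\eta$, the function $f=\Delta(\eta u)$ solves $f-A:D^2\Delta^{-1}f=g$, where $g$ is supported in the support of $\eta$ and $|g|\le C(|u|+|\nabla u|)$. For $j\geq2$ the norm of $D^2\Delta^{-1}$ on $L^j(\Rn)$ is at most $C(n)j$ \cite[Chapter II]{Stein}. If $\delta_0$ is small, $2\le j\le l$ and $g\in L^j$, the Neumann series therefore converges in $L^2\cap L^j$, and $\|D^2(\eta u)\|_{L^j}\le C\|g\|_{L^j}$. Starting from $j=2$, finitely many applications of this estimate and of the Sobolev--Poincar\'e inequality reach $j=l$. Morrey's inequality gives the H\"older bound.
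\end{proof}

\subsection{Gaussian calculus}
Let $\gamma$ be the standard Gaussian measure in the variable $z\in\Rn$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(\gamma)$, and $f^\circ:=f-\int f\,d\gamma$. The adjoint of $\partial_i$ is $\partial_i^*=z_i-\partial_i$. The Ornstein--Uhlenbeck operator
$$\cL:=\sum_i\partial_i^*\partial_i=z\cdot\nabla-\Delta$$
is diagonalized by the Hermite polynomials. Its eigenvalues are $j=0,1,2,\dots$, and the eigenfunctions for $j$ have parity $(-1)^j$ under $z\mapsto-z$. We have $\cL\partial_i=\partial_i\cL-\partial_i$ and
\begin{equation}\label{eq:gauss}
 \|\nabla f\|^2=\la f,\cL f\ra,\qquad \|D^2f\|^2+\|\nabla f\|^2=\|\cL f\|^2,\qquad \|\partial_i^*f\|^2=\|\partial_if\|^2+\|f\|^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:gauss2}
 \|\partial_{ij}f\|\le\|\cL f\|\quad\text{and}\quad\|\partial_j^*(\partial_if)^\circ\|\le\|\cL f\| .
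\end{equation}

%--------------------------------------------------------------------
\section{Admissible pairs of Orlicz functions}\label{sec:discussion}
%--------------------------------------------------------------------
\subsection{Discussion on special choices of $\vp$ and $\psi$}

\begin{example}[Power functions]\label{ex:powers}
Let $\vp(t)=t^p/p$ and $\psi(t)=t^{\beta+2}/(\beta+2)$ with $\beta>-1$. Then \eqref{eq:A} reads $|p-2|\le c_n(\beta+1)$, and Theorem \ref{thm:main} gives Corollary \ref{cor:p}(i).
\end{example}

\begin{example}[Asymptotically quadratic growth at zero]
Suppose that $\nu(t)\to1$ as $t\to0$. Examples are $\vp(t)=t^2+t^q$ with $q>2$, and the degenerate or singular law $\vp'(t)=t\log^a(C+1/t)$ with $a\in\R$ and $C$ large. Then $V_\psi(\nabla u)\in W^{1,2}_\loc$ for \emph{every} $C^2$-regular $\psi$ with $(\tilde p,\tilde q)$ growth.

To see this, choose $t_0>0$ with $|\nu-1|\le c_n(\tilde p-1)$ on $(0,t_0]$. Near a critical point $|\nabla u|\le t_0$, so we may continue $\vp'$ beyond $t_0$ as a multiple of $t^{\nu(t_0)}$ and apply case \eqref{eq:A}. Away from the critical points there is nothing to prove.
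\end{example}

\subsection{Discussion on optimality}\label{ssec:optimality}
For every $p$ there are homogeneous $p$-harmonic functions in the plane with an isolated critical point \cite{Aronsson,IM}. We regard them as functions on $\Rn$. For these, $\nabla u/|\nabla u|$ is nonconstant and homogeneous of degree zero in two variables, so Corollary \ref{cor:p}(i) fails for $\beta=-1$. For $p>2$ one of them has degree $1+\alpha_p$, where
$$\alpha_p=\frac{p+\sqrt{p^2+12p-12}}{6(p-1)}=1-\frac{p-2}2+O((p-2)^2).$$
By homogeneity, (ii) requires $l<2/(2-\alpha_p)$ and (iii) requires $\beta\geq1/\alpha_p-1$. Thus the linear dependence on $p-2$ in (ii) and (iii) cannot be improved.

In Theorem \ref{thm:ineq}, $\delta$ has to tend to zero with $s$. The following example, modelled on the constructions of Pli\'s \cite{Plis} and Miller \cite{Miller}, shows this.

\begin{example}
Write $y=x_3$. Let $\phi\in C^\infty_0((-1,1))$ equal $1$ on $[-\frac12,\frac12]$, and let $L$ be large. Put $k_j=L^2e^{-j/L}$, and let $i(j)=1$ for odd $j$ and $i(j)=2$ for even $j$. Define $u\in C^2(\Rn)$ by $u=0$ for $y\le0$ and
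$$u(x)=y^{L^2}\sum_{j\in\mathbb Z}\phi(L\log y-j)\cos(k_jx_{i(j)})\quad\text{for }y>0 .$$
Let $k=L^2/y$. At each point at most two consecutive terms are present, and they have $k_j=k(1+O(1/L))$. Hence $|\Delta u|\le CL^{-1}k^2y^{L^2}$ and $|\nabla u|\le Cky^{L^2}$. If $|L\log y-j|\le\frac12$ and $i=i(j)$, then $u_{x_ix_i}^2+u_{x_iy}^2\ge ck^4y^{2L^2}$, and $u_{x_i}\ne0$ almost everywhere. So \eqref{eq:ineq} holds with $\delta=C/L$, while
$$|\nabla u|^{s-2}|D^2u|^2\geq c(L)\,y^{s(L^2-1)-2}\quad\text{almost everywhere in }\{y>0\}.$$
The conclusion of Theorem \ref{thm:ineq} therefore fails for $s\le c\delta^2$.
\end{example}

We do not know where the true threshold for \eqref{eq:ineq} lies between $c\delta^2$ and $C\delta$, nor whether all $\beta>-1$ are admissible for a fixed $p\ne2$. Since $c_n$ is small, \eqref{eq:A} goes beyond \eqref{eq:old-closeness} only when $\nu$ is near $1$. In particular we do not supersede the three-dimensional result of \cite{Kim2} for large $p$.

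%--------------------------------------------------------------------
\section{Monotonicity formula for the Gaussian frequency}\label{sec:mono}
%--------------------------------------------------------------------
In Sections \ref{ssec:freq}--\ref{ssec:pointwise}, $v\in W^{2,2}(\Rn)$ is any compactly supported function that is not identically zero, and constants $C$ depend only on $n$.

\subsection{The frequency and its derivatives}\label{ssec:freq}
For $x\in\Rn$ and $r>0$ let $v_{x,r}(z):=v(x+rz)$, and define
$$H:=\|v_{x,r}^\circ\|^2,\qquad w:=\frac{v^\circ_{x,r}}{\sqrt H},\qquad N:=\|\nabla w\|^2,\qquad\Phi:=\frac{HN}{r^2}=\int|\nabla v(x+rz)|^2d\gamma(z).$$
Since $v$ is not affine, $H>0$ and $N>1$. We further set
$$\xi:=(\cL-N)w,\qquad\zeta:=z\cdot\nabla w-Nw=\xi+\Delta w,\qquad\sigma:=\|\xi\|,\qquad\kappa:=\|\Delta w\|,$$
and
$$T_i:=(\partial_iw)^\circ,\qquad G_{ij}:=\la T_i,T_j\ra,\qquad b_i:=\la\zeta,T_i\ra,\qquad\ell_i:=\la w,T_i\ra .$$
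The function $\xi$ is orthogonal to $w$ and to constants. By \eqref{eq:gauss},
\begin{equation}\label{eq:moments}
 \|\cL w\|^2=N^2+\sigma^2,\qquad\|D^2w\|^2=N(N-1)+\sigma^2,\qquad\tr G\le N .
\end{equation}
Since $\cL$ has no spectrum in $(1,2)$, we have $\la(\cL-1)w,(\cL-2)w\ra\geq0$, that is,
\begin{equation}\label{eq:gap}
 \sigma^2\ge(N-1)(2-N).
\end{equation}

The functions $H,N,\Phi,G,b$ are smooth in $(x,r)$, because they are built from convolutions of integrable functions with smooth kernels. We use the scaled derivatives
$$\dd_0:=r\partial_r,\qquad \dd_j:=r\partial_{x_j},\qquad\dd:=(\dd_1,\dots,\dd_n),\qquad\Div X:=\sum_{j=1}^n\dd_jX_j .$$
The symbols $\partial_j$, $\nabla$, $D^2$ and $\Delta$, when applied to $w$, always refer to the variable $z$.

\begin{lemma}\label{lem:derivatives}
Let $S_{ij}f:=\partial_j^*(\partial_if)^\circ+(\partial_{ij}f)^\circ$. For $1\le i,j,k\le n$,
\begin{align}
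 &\dd_0N=2\la\xi,\zeta\ra,\qquad \dd_jN=2\la\xi,T_j\ra,\label{eq:dN}\\
 &\dd_0\log\Phi=\tfrac2N\la\cL w,\cL w+\Delta w\ra-2,\qquad\dd_j\log\Phi=2\ell_j+\tfrac1N\dd_jN,\label{eq:dPhi}\\
 &\dd_kG_{ij}=\la\partial_{ik}w,T_j\ra+\la T_i,\partial_{jk}w\ra-2\ell_kG_{ij},\label{eq:dG}\\
 &\dd_jb_i=-G_{ij}+\la\zeta,S_{ij}w\ra-2\ell_jb_i-\ell_i\,\dd_jN.\label{eq:db}
\end{align}
\end{lemma}

\begin{proof}
The right hand sides contain at most two derivatives of $v$, so by mollification we may assume that $v$ is smooth. We have $\dd_jv_{x,r}=\partial_jv_{x,r}$ and $\dd_0v_{x,r}=(\cL+\Delta)v_{x,r}$. Hence $\dd_j\log H=2\ell_j$,
$$\dd_jw=T_j-\ell_jw,\qquad \dd_jT_i=(\partial_{ij}w)^\circ-\ell_jT_i,$$
and $\dd_0w-\zeta$ is a linear combination of $w$ and $1$. Differentiating $N=\la w,\cL w\ra$, $r^2\Phi=\la v_{x,r},\cL v_{x,r}\ra=HN$ and $G_{ij}$ gives \eqref{eq:dN}--\eqref{eq:dG}. Finally, $(z\cdot\nabla-N)\partial_jw=\partial_j\zeta-\partial_jw$, so up to an additive constant
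$$\dd_j\zeta=\partial_j\zeta-T_j-\ell_j\zeta-(\dd_jN)w .$$
Inserting this into $\dd_jb_i=\la\dd_j\zeta,T_i\ra+\la\zeta,\dd_jT_i\ra$ gives \eqref{eq:db}.
\end{proof}

The next lemma is the source of the codimension two. It is a quantitative form of the fact that a harmonic function of one variable is affine.

\begin{lemma}\label{lem:rank}
Let $c_0:=1/(25n^2)$. If $N\ge\frac32$, $\sigma\le c_0$ and $\kappa\le c_0$, then at least two eigenvalues of $G$ are greater than or equal to $c_0N$.
\end{lemma}

\begin{proof}
Rotate the variable $z$ so that $G$ is diagonal, with $G_{11}\ge G_{22}\ge\dots\ge G_{nn}$, and suppose that $G_{22}<c_0N$. For $j\ge2$, the relation $\cL\partial_j=\partial_j\cL-\partial_j$ and \eqref{eq:gauss2} give
$$\|\nabla\partial_jw\|^2=(N-1)G_{jj}+\la\xi,\partial_j^*T_j\ra\le c_0N^2+\sigma\|\cL w\|\le3c_0N^2 .$$
Writing $\partial_{11}w=\Delta w-\sum_{j\ge2}\partial_{jj}w$ and using \eqref{eq:moments}, we obtain
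$$\tfrac13N^2\le\|D^2w\|^2\le2\kappa^2+2n\sum_{j\ge2}\|\nabla\partial_jw\|^2\le8n^2c_0N^2,$$
which contradicts the choice of $c_0$.
\end{proof}

\subsection{The vector field}
Let $\vartheta(\lambda):=1/\max\{\lambda,c_0\}$. Using the functional calculus of symmetric matrices, define
$$\Theta:=\frac1N\,\vartheta\Big(\frac GN\Big)\qquad\text{and}\qquad X:=\Theta b .$$
A Lipschitz function on $\R$ induces a Lipschitz map on symmetric matrices, so $\Theta$ and $X$ are locally Lipschitz in $(x,r)$. For orientation: for the polynomial $x_1x_2$ one finds $X\approx-(x_1,x_2,0,\dots,0)/r$ near the critical set.

Define an operator on $L^2(\gamma)$ by $\Pi f:=\sum_{i,j}\Theta_{ij}\la f,T_j\ra T_i$. It is self-adjoint and has the same nonzero eigenvalues as $\Theta G$. Hence $0\le\Pi\le I$, and
\begin{equation}\label{eq:sigma0}
 \sigma_0:=\la\xi,(I-\Pi)\xi\ra^{1/2}\geq\|\xi-\Pi\xi\| .
\end{equation}
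By \eqref{eq:dN},
\begin{equation}\label{eq:XdN}
 X\cdot\dd N=2\la\xi,\Pi\zeta\ra .
\end{equation}

\begin{lemma}\label{lem:errors}
For almost every $(x,r)$,
$$\mathcal E:=|\Div X+\tr(\Theta G)|+|X\cdot\dd\log\Phi|+|X\cdot\dd N|+|X|^2\le C(\sigma_0+\sigma^2+\kappa+\kappa^2).$$
\end{lemma}

\begin{proof}
Fix $(x,r)$ and an integer $d$ nearest to $N$. Split each $f\in L^2(\gamma)$ orthogonally as $f=f^\sharp+f^\flat$, where $f^\sharp$ has parity $(-1)^d$ and $f^\flat$ has the opposite parity. Every eigenvalue $j$ that occurs in $w^\flat$ satisfies $|j-N|\ge\frac12$, and hence $j\le3N|j-N|$. Since $T_i^\sharp=(\partial_iw^\flat)^\circ$, it follows that
\begin{equation}\label{eq:parity}
 \|w^\flat\|\le2\sigma,\qquad\|\cL w^\flat\|\le3N\sigma,\qquad\|T_i^\sharp\|\le\sqrt N\min\{1,3\sigma\}.
\end{equation}
We also have $\|T_i\|\le\sqrt N$ and $\|\cL w\|\le N+\sigma$. Splitting the inner products by parity and using \eqref{eq:gauss2}, we get
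$$|\ell_j|\le5\sqrt N\sigma,\qquad|\la\partial_{ik}w,T_j\ra|\le\|\cL w^\flat\|\,\|T_j\|+\|\cL w\|\,\|T_j^\sharp\|\le7N^{3/2}\sigma .$$
By \eqref{eq:dN}--\eqref{eq:dG},
$$|\dd N|+|\dd\log\Phi|+|\dd(G/N)|\le C\sqrt N\sigma .$$
Together with the definitions, this yields
$$|\Theta|\le\frac CN,\qquad|\dd\Theta|\le\frac{C\sigma}{\sqrt N},\qquad|b|\le\sqrt N(\sigma+\kappa),\qquad|X|\le\frac{C(\sigma+\kappa)}{\sqrt N}.$$
Thus the last three terms of $\mathcal E$ are at most $C(\sigma+\kappa)^2$, and \eqref{eq:db} gives
$$|\Div X+\tr(\Theta G)|\le C\sigma(\sigma+\kappa)+\frac CN\max_{i,j}|\la\zeta,S_{ij}w\ra| .$$
The operator $S_{ij}$ preserves parity, and $\|S_{ij}f\|\le2\|\cL f\|$ by \eqref{eq:gauss2}. Since $\zeta=\xi^\sharp+\xi^\flat+\Delta w$,
$$|\la\zeta,S_{ij}w\ra|\le2(N+\sigma)(\|\xi^\sharp\|+\kappa)+6N\sigma^2\le CN\big(\|\xi^\sharp\|+\sigma^2+\kappa+\kappa^2\big).$$
Finally, by \eqref{eq:sigma0} and \eqref{eq:parity},
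\[\|\xi^\sharp\|\le\|\xi-\Pi\xi\|+\|(\Pi\xi)^\sharp\|\le\sigma_0+\sum_{i,j}|\Theta_{ij}|\,|\la\xi,T_j\ra|\,\|T_i^\sharp\|\le\sigma_0+C\sigma^2 .\qedhere\]
\end{proof}

The bound contains $\sigma_0+\sigma^2$ where a direct estimate would give $\sigma+\sigma^2$. This is what produces the linear relation between $\delta$ and $s$ in Theorem \ref{thm:ineq}.

\subsection{Pointwise inequality}\label{ssec:pointwise}
For $0<\tau\le1$ and $\Lambda\geq12$ put
$$N_*:=\frac8\tau,\qquad\omega:=\Big(1-\frac N{N_*}\Big)_+,\qquad F:=r^{-2}\,\Phi^\tau\big(\min\{N,N_*\}-1\big)^{\Lambda N_*},$$
and
$$R:=\dd_0\log F-\omega X\cdot\dd\log F .$$

\begin{proposition}\label{prop:pointwise}
If $\Lambda=\Lambda(n)$ is large enough, then
$$R\geq-4\qquad\text{and}\qquad R-\Div(\omega X)\geq\frac\tau8+|\omega X|^2$$
at almost every $(x,r)$ at which
\begin{equation}\label{eq:kappa-small}
 \kappa\le\frac{\|D^2w\|}{\Lambda N_*}.
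\end{equation}
\end{proposition}

\begin{proof}
Let $a:=N/N_*\geq\tau/8$. By \eqref{eq:kappa-small}, $\kappa\le\frac1{12}\|\cL w\|$, so \eqref{eq:dPhi} gives $\dd_0\log\Phi\ge\frac{11}6N-2$. Hence
\begin{equation}\label{eq:growth}
 \tau\,\dd_0\log\Phi\geq-1\quad\text{always},\qquad\tau\,\dd_0\log\Phi\geq\frac{\tau N}2=4a\quad\text{if }N\ge\tfrac32 .
\end{equation}
On $\{N\ge N_*\}$ we have $\omega=0$, and the derivatives of $\omega$ and of $\min\{N,N_*\}$ vanish almost everywhere. There $R=\tau\,\dd_0\log\Phi-2\ge2$, and both claims follow.

Now let $N<N_*$, so that $a<1$ and $\omega=1-a$. With $K:=\Lambda N_*/(N-1)\geq\Lambda/a$,
$$R=-2+\tau\,\dd_0\log\Phi-\tau\omega X\cdot\dd\log\Phi+K(\dd_0N-\omega X\cdot\dd N).$$
The operator $P:=I-\omega\Pi$ satisfies $aI\le P\le I$ and $P\geq I-\Pi$. By \eqref{eq:dN} and \eqref{eq:XdN},
$$\dd_0N-\omega X\cdot\dd N=2\la\xi,P\zeta\ra=\la\xi,P\xi\ra+\la\zeta,P\zeta\ra-\la\Delta w,P\Delta w\ra\geq\tfrac12\sigma_0^2+\tfrac a2\sigma^2-\kappa^2 .$$
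From \eqref{eq:kappa-small} and \eqref{eq:moments} we get
\begin{equation}\label{eq:kappa-bounds}
 K\kappa^2\le\frac a\Lambda+\frac{Ka}4\sigma^2\qquad\text{and}\qquad\kappa\le\frac a\Lambda(1+\sigma).
\end{equation}
The first inequality gives
$$K(\dd_0N-\omega X\cdot\dd N)\geq\frac\Lambda{2a}\sigma_0^2+\frac\Lambda4\,\frac{N\sigma^2}{N-1}-\frac a\Lambda .$$
The second, with Lemma \ref{lem:errors} and Young's inequality, gives
$$\mathcal E\le C_1\Big(\sigma_0+\sigma^2+\frac a\Lambda\Big)\le\frac\Lambda{2a}\sigma_0^2+C_1\sigma^2+(C_1+C_1^2)\frac a\Lambda,$$
where $C_1=C_1(n)$ is independent of $\Lambda$. Take $\Lambda\geq\max\{8C_1,\,1+C_1+C_1^2,\,40c_0^{-2}\}$. Then
$$K(\dd_0N-\omega X\cdot\dd N)-\mathcal E\geq\frac\Lambda8\,\frac{N\sigma^2}{N-1}-a .$$
With \eqref{eq:growth}, this proves $R\ge-4$. Since $\Div(\omega X)=\omega\Div X-N_*^{-1}X\cdot\dd N$, it also proves
\begin{equation}\label{eq:final-pointwise}
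 R-\Div(\omega X)-|\omega X|^2\geq-2-a+\tau\,\dd_0\log\Phi+(1-a)\tr(\Theta G)+\frac\Lambda8\,\frac{N\sigma^2}{N-1}.
\end{equation}

Suppose that $N\le\frac32$ or $\sigma\ge c_0$. Then $N\sigma^2/(N-1)\geq c_0^2$, by \eqref{eq:gap} in the first case. As $\tr(\Theta G)\geq0$, the right hand side of \eqref{eq:final-pointwise} is at least $-4+5=1$.

Otherwise $N>\frac32$ and $\sigma<c_0$, and $\kappa\le2/\Lambda\le c_0$ by \eqref{eq:kappa-bounds}. Lemma \ref{lem:rank} gives $\tr(\Theta G)\geq2$. By \eqref{eq:growth}, the right hand side of \eqref{eq:final-pointwise} is at least
\[-2-a+4a+2(1-a)=a\geq\tau/8 .\qedhere\]
\end{proof}

We fix such a $\Lambda$, also so large that $1/(16\Lambda)\le\delta_0/(2n)$.

\subsection{Application of the pointwise inequality}
For $u\in C^1(B_8)$ and $x\in B_2$, define the \emph{regularity scale} $\varrho(x)$ as the supremum of the radii $r\in(0,1]$ such that
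$$\osc_{B_r(x)}\nabla u\le\frac12\inf_{B_r(x)}|\nabla u|,$$
with $\varrho(x)=0$ if there is none. This property passes to smaller balls, so $\varrho$ is $1$-Lipschitz. It is positive where $\nabla u\neq0$.

\begin{proposition}\label{prop:scale}
Let $0<\tau\le1$. Suppose that $u\in W^{2,2}(B_8)$ satisfies $|\nabla u|\le1$ and \eqref{eq:ineq} with $\delta=\tau/(16\Lambda)$. Then
\begin{equation}\label{eq:weak-type}
 \int_{B_1\cap\{\varrho<r\}}|\nabla u|^{2\tau}dx\le C(n,\tau)\,r^2\quad\text{for }0<r\le1 .
\end{equation}
Moreover, let $\alpha:=1-n\delta/\delta_0\geq\frac12$. If $s\geq2\tau$ and $0\le t<2+\alpha(s-2\tau)$, then
\begin{equation}\label{eq:scale-integral}
 \int_{B_1\cap\{\nabla u\ne0\}}|\nabla u|^s\varrho^{-t}dx\le C(n,\tau,s,t).
\end{equation}
\end{proposition}

\begin{proof}
Constants may now depend on $\tau$. By Lemma \ref{lem:CZ}, $u\in C^1(B_8)$. Multiply $u-u(0)$ by a cutoff function in $C_0^\infty(B_4)$ that equals $1$ on $B_3$, and call the product $v$. We may assume that $v\not\equiv0$. By Lemma \ref{lem:CZ}, $\|\nabla v\|_{L^\infty}+\|D^2v\|_{L^2}\le C$. In particular $\Phi\le C$ and $F\le Cr^{-2}$.

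\emph{Step 1: the Gaussian tail.} For $x\in B_2$, inequality \eqref{eq:ineq} in $B_3$ gives
$$H\kappa^2\le\delta^2H\|D^2w\|^2+Cr^{4-n}e^{-1/(2r^2)} .$$
If $F(x,r)>r$, then $\Phi\geq cr^{3/\tau}$ and $N-1\geq cr^{3/(\Lambda N_*)}$. So $H\|D^2w\|^2\geq r^2\Phi(N-1)$ is bounded below by a constant times a fixed power of $r$. Hence there is $r_0=r_0(n,\tau)\in(0,1)$ such that $\kappa\le2\delta\|D^2w\|$ whenever $x\in B_2$, $r\le r_0$ and $F>r$. This is \eqref{eq:kappa-small}.

\emph{Step 2: monotonicity.} Let $\tilde F:=(F-r)_+$. By Step 1 and Proposition \ref{prop:pointwise}, almost everywhere in $B_2\times(0,r_0)$,
$$\dd_0\tilde F-\Div(\tilde F\omega X)=\tilde F\big(R-\Div(\omega X)\big)+r(R-1)\mathbf 1_{\{F>r\}}\geq\tilde F\Big(\frac\tau8+|\omega X|^2\Big)-5r .$$
Take $\eta\in C^\infty_0(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. The function $J(r):=\int\eta^4\tilde F\,dx$ is locally Lipschitz. Integrating by parts, we find for almost every $r<r_0$
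$$rJ'(r)\geq\int\tilde F\Big(\frac\tau8\eta^4+\eta^4|\omega X|^2-4r\eta^3|\nabla\eta||\omega X|\Big)dx-Cr .$$
The expression in parentheses is at least $\frac\tau8\eta^4-4r^2\eta^2|\nabla\eta|^2\geq-Cr^4$. Since $\tilde F\le Cr^{-2}$, we conclude that $J'\geq-C$. Thus $J(r)\le J(r_0)+C\le C$ for $r\le r_0$. Using $F\le Cr_0^{-2}$ for larger $r$, we arrive at
\begin{equation}\label{eq:F-bound}
 \int_{B_1}F(x,r)\,dx\le C\quad\text{for }0<r\le1 .
\end{equation}

\emph{Step 3: from the frequency to the regularity scale.} Let $x\in B_1$ and $r\le1$. Then $w$ satisfies \eqref{eq:ineq} in $\{|z|<2\}$, so Lemma \ref{lem:CZ} gives
$$\sup_{|z|<1}|\nabla w-Z|\le C(n)\|\nabla w-Z\|\quad\text{for all }Z\in\Rn .$$
The choice $Z=0$ yields $|\nabla u(x)|^2\le C\Phi(x,r)$. Next take $Z=\int\nabla w\,d\gamma$. If $w_j$ is the component of $w$ with eigenvalue $j$, then
$$\|\nabla w-Z\|^2=\sum_{j\geq2}j\|w_j\|^2\le2(N-1)\quad\text{and}\quad|Z|^2=N-\|\nabla w-Z\|^2\geq2-N .$$
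So there is $c_1=c_1(n)\in(0,1)$ such that $N\le1+c_1$ implies $|\nabla w-Z|\le|Z|/5$ in the unit ball, and hence $\varrho(x)\geq r$. Consequently $F(x,r)\geq cr^{-2}|\nabla u(x)|^{2\tau}$ whenever $\varrho(x)<r$. Now \eqref{eq:weak-type} follows from \eqref{eq:F-bound}.

\emph{Step 4: summation.} If $x\in B_1$ and $\varrho(x)<r\le1$, then Lemma \ref{lem:CZ} with $l=\delta_0/\delta$ gives $|\nabla u(x)|\le3\osc_{B_r(x)}\nabla u\le Cr^\alpha$. By \eqref{eq:weak-type}, the set $\{2^{-j-1}\le\varrho<2^{-j}\}$ contributes at most $C2^{j(t-2-\alpha(s-2\tau))}$ to \eqref{eq:scale-integral}. These bounds are summable over $j\geq0$, and the set $\{\varrho=1\}$ contributes at most $|B_1|$.
\end{proof}

%--------------------------------------------------------------------
\section{Passing the endpoint of the Cordes range}\label{sec:endpoint}
%--------------------------------------------------------------------
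In this section $m:=\frac{n-2}{n-1}$, and constants depend only on $n,p,q$.

\begin{proposition}\label{prop:endpoint}
There is $m'=m'(n,p,q)\in(0,m)$ such that, for every weak solution $u$ of \eqref{eq:OL}, the field $V=V_\vp(\nabla u)$ satisfies
$$\int_{B_r\cap\{V\ne0\}}|V|^{m'-2}|DV|^2dx\le Cr^{n-2}\sup_{B_{4r}}|V|^{m'}\quad\text{whenever }B_{4r}\Subset\Om .$$
\end{proposition}

Let $\mathcal S$ be the set of all fields $V=V_\vp(\nabla u)$ with $|V|\le1$ in $B_4$, where $\vp$ has $(p,q)$ growth and $u$ solves \eqref{eq:OL} near $\overline B_4$. Replacing $u$ by $u(x_0+r\,\cdot)/r$ and $\vp$ by $\vp/M$ replaces $V$ by $V(x_0+r\,\cdot)/M$. It therefore suffices to treat $V\in\mathcal S$ and $r=1$.

\subsection{The defect at the endpoint}
For a continuous vector field $V$, define on $\{V\neq0\}$
$$Y:=|V|^{-\frac n{n-1}}V\qquad\text{and}\qquad\mathcal D(V):=\frac{|V|^m}{|Y|^2}\Big|DY-\frac{\dv Y}nI\Big|^2 .$$
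Put $\mathcal D(V)=0$ on $\{V=0\}$. The trace-free part of $DY$ is taken in the sense of distributions, and $\int_B\mathcal D(V)\,dx:=\infty$ if it is not in $L^2_\loc(B\cap\{V\neq0\})$.

For an open ball $B$, this integral is lower semicontinuous under locally uniform convergence. Indeed, on compact sets where the limit does not vanish, the fields $Y$ and the positive weights converge uniformly, and we can use weak compactness in $L^2$.

\begin{lemma}\label{lem:defect}
There is a constant $C_2$ such that $\int_{B_2}\mathcal D(V)\,dx\le C_2$ for every $V\in\mathcal S$.
\end{lemma}

\begin{proof}
On $\{V\neq0\}$ let $e=\nabla u/|\nabla u|$, $g=(De)e$ and $h=\dv e$. Since $De=(I-e\otimes e)D^2u/|\nabla u|$,
$$De=A+\frac h{n-1}(I-e\otimes e)+g\otimes e,$$
where $A$ is symmetric and trace-free with $Ae=0$, and $g$ is the part of $\nabla\log|\nabla u|$ orthogonal to $e$. Together with $\dv V=0$, this gives $\nabla\log|V|=\nu g-he$. Hence
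$$\frac{DY}{|Y|}=\frac h{n-1}I+A+g\otimes e-\frac\nu{n-1}e\otimes g,$$
and $\mathcal D(V)\le CW(|A|^2+|g|^2)$, where $W:=|V|^m$.

The identity $\dv((De)e-e\dv e)=\tr((De)^2)-(\dv e)^2$ holds weakly for $W^{1,2}_\loc$ fields, by mollification. Here it reads
$$\dv(g-he)=|A|^2-mh^2 .$$
Let $\eta\in C_0^\infty(B_3)$ be nonnegative and equal to $1$ on $B_2$, and let $t>0$. The function $\eta(W-t)_+$ is bounded, belongs to $W^{1,2}$ and has compact support in $\{V\neq0\}$. Testing with it gives
$$\int_{\{W>t\}}\eta\big((W-t)|A|^2+m\nu W|g|^2+mth^2\big)dx=-\int(W-t)_+(g-he)\cdot\nabla\eta\,dx\le C\int_{B_3}|D(We)|\,dx,$$
where we used $W|De|\le|D(We)|$. Now $We=V_{\psi_0}(\nabla u)$ with $\psi_0'=(\vp')^m$. The closeness function of $\vp$ and $\psi_0$ equals $\frac{n-1}{n-2}$, so Theorem \ref{thm:KS} bounds the last integral by a constant. Let $t\to0$.
\end{proof}

In the next two lemmas, \eqref{eq:H} is understood with the constants that belong to $\psi=\vp$.

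\begin{lemma}\label{lem:rigidity}
For each $\lambda>0$ there is $c>0$ with the following property. If $V\colon B_2\to\Rn$ is continuous and satisfies \eqref{eq:H}, $|V|\le1$, $V(0)=0$ and $\sup_{B_{1/2}}|V|\ge\lambda$, then $\int_{B_1}\mathcal D(V)\,dx\geq c$.
\end{lemma}

\begin{proof}
Otherwise the Arzel\`a--Ascoli theorem and lower semicontinuity produce such a field with $\int_{B_1}\mathcal D(V)\,dx=0$. Let $U$ be a component of the nonempty set $B_1\cap\{V\ne0\}$. In $U$ we have $DY=fI$ for a distribution $f$. Given $j$ and any $i\neq j$, we get $\partial_jf=\partial_i\partial_jY_i=0$. Thus $Y$ is affine in $U$, and $|V|=|Y|^{1-n}$ is bounded away from zero there. So $U$ is relatively closed in $B_1$, and $U=B_1$. This contradicts $V(0)=0$.
\end{proof}

\subsection{Covering and iteration}

\begin{lemma}\label{lem:cover}
There are $m'\in(0,m)$ and $\lambda>0$ such that, for every $V\in\mathcal S$, the set $\overline B_1\cap\{|V|\le\lambda\}$ is covered by finitely many open balls $B_{r_i}(x_i)$ with $x_i\in\overline B_1$, $r_i\le\frac18$ and
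\begin{equation}\label{eq:cover}
 \sum_ir_i^{n-2}\sup_{B_{4r_i}(x_i)}|V|^{m'}<\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of continuous fields on $B_2$ that satisfy $|V|\le1$, \eqref{eq:H} and $\int_{B_2}\mathcal D(V)\,dx\le C_2$. It is compact under locally uniform convergence. By Lemma \ref{lem:defect} it contains the restrictions of all fields in $\mathcal S$.

Fix $V\in\mathcal K$ and let $\mathcal Z=\overline B_1\cap\{V=0\}$. For $x\in\mathcal Z$ put $M(r)=\sup_{B_r(x)}|V|^m$. We claim that there are arbitrarily small $r$ with
\begin{equation}\label{eq:good-radius}
 r^{n-2}M(20r)\le C\int_{B_r(x)}\mathcal D(V)\,dy+r^{n+1}.
\end{equation}
If $M(20r)\le40^4M(r/2)$, then \eqref{eq:good-radius} follows from Lemma \ref{lem:rigidity} by rescaling. If this doubling inequality fails for all small $r$, then $M(r)=O(r^4)$, and \eqref{eq:good-radius} holds for all small $r$. This proves the claim.

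Given a small $\rho>0$, choose such a radius $r<\rho$ for each $x\in\mathcal Z$. By compactness and Vitali's lemma, there are finitely many disjoint balls among these whose fivefold dilates $B_{r_i}(x_i)$ cover $\mathcal Z$. Then
$$\sum_ir_i^{n-2}\sup_{B_{4r_i}(x_i)}|V|^m\le C\int_{\{\dist(\cdot,\mathcal Z)<\rho\}}\mathcal D(V)\,dy+C\rho .$$
The right hand side tends to zero with $\rho$, since $\mathcal D(V)$ is integrable and vanishes on $\mathcal Z$. Fix $\rho$ so that it is less than $\frac12$. If $\mathcal Z$ is empty, we take no balls.

By continuity, there are $m'<m$, $\lambda>0$ and a neighbourhood of $V$ in $\mathcal K$ such that the same balls have the required properties for every field in this neighbourhood. Cover $\mathcal K$ by finitely many such neighbourhoods, and take the largest $m'$ and the smallest $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:endpoint}]
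Let $m'$ and $\lambda$ be as in Lemma \ref{lem:cover}. For $t>0$ set
$$E(t):=\sup_{V\in\mathcal S}\int_{B_1\cap\{|V|>t\}}|V|^{m'-2}|DV|^2dx .$$
This function is nonincreasing, and it is finite by Theorem \ref{thm:KS} with $\psi=\vp$. Given $V\in\mathcal S$, take the balls of Lemma \ref{lem:cover} and let $M_i=\sup_{B_{4r_i}(x_i)}|V|\le1$. Balls with $M_i=0$ contribute nothing. For the others, rescaling shows that the integral over $B_{r_i}(x_i)\cap\{|V|>t\}$ is at most
$$r_i^{n-2}M_i^{m'}E(t/M_i)\le r_i^{n-2}M_i^{m'}E(t).$$
By \eqref{eq:cover}, $E(t)\le E(\lambda)+\frac12E(t)$. Hence $E(t)\le2E(\lambda)$, and we let $t\to0$.
\end{proof}

%--------------------------------------------------------------------
\section{Proofs of main results}\label{sec:proofs}
%--------------------------------------------------------------------
\subsection{The differential inequality}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
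Let $c_n=1/(64\Lambda)$ and $\tau=s/4$. By Lemma \ref{lem:CZ}, $u\in C^1(\Om)$. By covering and scaling, it suffices to bound $\int_{B_{1/2}}f\,dx$ for $u$ as in Proposition \ref{prop:scale}, where $f=|\nabla u|^{s-2}|D^2u|^2$ on $\{\nabla u\neq0\}$ and $f=0$ elsewhere.

If $x\in B_1$ and $\nabla u(x)\ne0$, then $|\nabla u|\simeq|\nabla u(x)|$ in $B_{\varrho(x)}(x)$, and Lemma \ref{lem:CZ} gives
$$\fint_{B_{\varrho(x)/2}(x)}f\,dy\le C|\nabla u(x)|^s\varrho(x)^{-2}.$$
Suppose that $y\in B_{1/2}$, $\nabla u(y)\neq0$ and $|x-y|<\varrho(y)/4$. Then $x\in B_1$, $\nabla u(x)\neq0$, $\varrho(x)\simeq\varrho(y)$ and $y\in B_{\varrho(x)/2}(x)$. Fubini's theorem and \eqref{eq:scale-integral} with $t=2$ therefore yield
\[\int_{B_{1/2}}f\,dy\le C\int_{B_1\cap\{\nabla u\ne0\}}\fint_{B_{\varrho(x)/2}(x)}f\,dy\,dx\le C(n,s).\qedhere\]
\end{proof}

\subsection{The Orlicz--Laplace equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
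Take $c_n\le1$ from Theorem \ref{thm:ineq} and $\varepsilon=2/m'-2/m$, with $m$ and $m'$ as in Section \ref{sec:endpoint}. Write $V=V_\psi(\nabla u)$ and let $B_{2r}\Subset\Om$. We first show that
\begin{equation}\label{eq:E}
 \int_{B_r\cap\{V\neq0\}}|DV|^2dx\le Cr^{n-2}\sup_{B_{3r/2}}|V|^2 .
\end{equation}

If \eqref{eq:B} holds, then $2\mu\geq m'\nu$, so $(\psi')^2/(\vp')^{m'}$ is nondecreasing. Then \eqref{eq:E} follows from \eqref{eq:chain} and Proposition \ref{prop:endpoint}, applied on balls of radius $r/8$ that cover $B_r$.

Suppose that \eqref{eq:A} holds. If $\tilde p\geq2$, then $\nu\le2(\tilde p-1)$, so $\theta\le2$ and \eqref{eq:B} holds. If $\tilde p<2$, let $s=2(\tilde p-1)$. As noted after \eqref{eq:chain}, $u$ satisfies \eqref{eq:ineq} with $\delta\le c_ns$. Since $\psi'(t)^2/t^s$ is nondecreasing, \eqref{eq:E} follows in the same way from Theorem \ref{thm:ineq}.

For $t>0$ the fields $(1-t/|V|)_+V$ belong to $W^{1,2}_\loc(\Om)$. Their derivatives are bounded by $|DV|\mathbf 1_{\{V\neq0\}}$, and the fields converge uniformly to $V$ as $t\to0$. Hence $V\in W^{1,2}_\loc(\Om;\Rn)$, and \eqref{eq:E} holds with the integral taken over all of $B_r$.

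It remains to subtract the mean. Let $Z=(V)_{B_{2r}}$ and $O^2=\fint_{B_{2r}}|V-Z|^2dx$. By \eqref{eq:sup}, $|V|\le C(|Z|+O)$ in $B_{7r/4}$. Let $c_2\in(0,1)$ be a small constant. If $O\geq c_2|Z|$, then \eqref{eq:main} follows from \eqref{eq:E}.

Suppose that $O<c_2|Z|$. If $|V(x)-Z|>|Z|/2$ at some $x\in B_{3r/2}$, then \eqref{eq:H} gives $|V-Z|\geq|Z|/4$ in a ball $B_{cr}(x)$, with $c$ independent of $c_2$. This is impossible for small $c_2$. So $V$ maps $B_{3r/2}$ into $\overline B_{|Z|/2}(Z)$. On this ball $\Gamma:=V_\vp\circ V_\psi^{-1}$ is $C^1$, and all singular values of $D\Gamma$ are comparable to $L:=|\Gamma(Z)|/|Z|$. We apply Theorem \ref{thm:KS} to $V_\vp(\nabla u)=\Gamma(V)$ on balls of radius $r/4$ that cover $B_r$. Since the mean minimizes the $L^2$ deviation,
$$L^2\int_{B_r}|DV|^2dx\le C\int_{B_r}|D(\Gamma(V))|^2dx\le\frac C{r^2}\int_{B_{3r/2}}|\Gamma(V)-\Gamma(Z)|^2dx\le\frac{CL^2}{r^2}\int_{B_{2r}}|V-Z|^2dx .$$
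This is \eqref{eq:main}.
\end{proof}

\subsection{Higher integrability and third derivatives}

\begin{proof}[Proof of Corollary \ref{cor:higher}]
Let $f=|D(V_\psi(\nabla u))|$. By \eqref{eq:main} and the Sobolev--Poincar\'e inequality,
$$\Big(\fint_{B_r}f^2dx\Big)^{1/2}\le C\Big(\fint_{B_{2r}}f^{\frac{2n}{n+2}}dx\Big)^{\frac{n+2}{2n}}\quad\text{whenever }B_{2r}\Subset\Om .$$
Gehring's lemma \cite[Chapter 6]{Giusti} states that such a reverse H\"older inequality implies the asserted one, for some $l>2$ depending only on $n$ and $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:p}]
Part (i) is Example \ref{ex:powers}. For (ii) and (iii) let $\delta=|p-2|$, or let $\delta>0$ be arbitrarily small if $p=2$. Taking $C_n$ large, we may assume that $\tau:=16\Lambda\delta\le\frac12$. After rescaling, $u$ is as in Proposition \ref{prop:scale}.

Let $x\in B_1$ with $\nabla u(x)\neq0$. The function $y\mapsto(u(x+\varrho(x)y)-u(x))/(\varrho(x)|\nabla u(x)|)$ is $p$-harmonic in the unit ball, and the length of its gradient lies in $[\frac23,\frac32]$. Lemma \ref{lem:CZ} and the Schauder estimates for the equation in \eqref{eq:chain} show that it is smooth, and that
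$$|D^ju(x)|\le C|\nabla u(x)|\,\varrho(x)^{1-j}\quad\text{for }j=2,3 .$$
Let $\beta\geq0$, and let $\chi$ be smooth with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The smooth fields $V_k=\chi(k|\nabla u|)|\nabla u|^\beta\nabla u$ satisfy, uniformly in $k$,
$$|DV_k|+|D^2V_k|\le C|\nabla u|^{1+\beta}\varrho^{-2}\mathbf 1_{\{\nabla u\neq0\}}\quad\text{in }B_1 .$$
As $k\to\infty$, they converge uniformly to $|\nabla u|^\beta\nabla u$, and their derivatives converge pointwise. By \eqref{eq:scale-integral} and dominated convergence, $|\nabla u|^\beta\nabla u\in W^{2,l}(B_1)$ whenever $l\geq1$ and
$$2l<2+\alpha\big((1+\beta)l-2\tau\big).$$
Both $1-\alpha$ and $\tau$ are at most $C(n)\delta$. For $\beta=0$ the condition therefore holds if $l<2-C_n\delta$, and for $l=2$ it holds if $\beta>C_n\delta$.
\end{proof}

%--------------------------------------------------------------------
\begin{thebibliography}{99}

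\bibitem{Aronsson} G. Aronsson, \emph{Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$}, Manuscripta Math. \textbf{56} (1986), 135--158.

\bibitem{BSV} D. Baratta, B. Sciunzi and D. Vuono, \emph{Third order estimates and the regularity of the stress field for solutions to $p$-Laplace equations}, preprint.

\bibitem{CNV} J. Cheeger, A. Naber and D. Valtorta, \emph{Critical sets of elliptic equations}, Comm. Pure Appl. Math. \textbf{68} (2015), 173--209.

\bibitem{DMSV} C. De Lellis, A. Marchese, E. Spadaro and D. Valtorta, \emph{Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps}, Comment. Math. Helv. \textbf{93} (2018), 737--779.

\bibitem{DPZZ} H. Dong, F. Peng, Y. R.-Y. Zhang and Y. Zhou, \emph{Hessian estimates for equations involving $p$-Laplacian via a fundamental inequality}, Adv. Math. \textbf{370} (2020), 107212.

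\bibitem{Giusti} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem{IM} T. Iwaniec and J. J. Manfredi, \emph{Regularity of $p$-harmonic functions on the plane}, Rev. Mat. Iberoamericana \textbf{5} (1989), 1--19.

\bibitem{KS} A. Karppinen and S. Sarsa, \emph{Local second order regularity of solutions to elliptic Orlicz-Laplace equation}, arXiv:2308.04038.

\bibitem{Kim1} S. Kim, \emph{An effective improvement of weighted second-order regularity for scalar $p$-Laplace equations}, arXiv:2611.38914.

\bibitem{Kim2} S. Kim, \emph{Sharp source thresholds and higher-order Sobolev regularity for degenerate elliptic equations}, arXiv:2612.09698.

\bibitem{LL} S.-C. Lee and T. Lee, \emph{The $C^{p'}$-regularity conjecture near $p=2$}, arXiv:2609.09966.

\bibitem{Lieberman} G. M. Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations \textbf{16} (1991), 311--361.

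\bibitem{MW} J. J. Manfredi and A. Weitsman, \emph{On the Fatou theorem for $p$-harmonic functions}, Comm. Partial Differential Equations \textbf{13} (1988), 651--668.

\bibitem{Miller} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. \textbf{54} (1974), 105--117.

\bibitem{NV} A. Naber and D. Valtorta, \emph{Volume estimates on the critical sets of solutions to elliptic PDEs}, Comm. Pure Appl. Math. \textbf{70} (2017), 1835--1897.

\bibitem{Oh} J. Oh, \emph{Sharp regularity of $p$-harmonic functions near $p=2$}, arXiv:2612.13058.

\bibitem{Plis} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{11} (1963), 95--100.

\bibitem{Poon} C.-C. Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations \textbf{21} (1996), 521--539.

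\bibitem{Sarsa} S. Sarsa, \emph{Note on an elementary inequality and its application to the regularity of $p$-harmonic functions}, Ann. Fenn. Math. \textbf{47} (2022), 139--153.

\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{On the theory of harmonic functions of several variables. I}, Acta Math. \textbf{103} (1960), 25--62.

\end{thebibliography}
\end{document}
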